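\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\r}{\varrho}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\RL}{{\rm RL}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\bt}{{\rm bt}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Real}{Re}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{Sharp accuracy and time of validity of the rigid-lid approximation\\ for shallow layers with small density contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
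We compare the free-surface and rigid-lid Saint-Venant systems for $N\geq2$ layers, in horizontal dimension $d\in\{1,2\}$, when the density contrast $\r^2$ tends to zero. The data need not be well-prepared or localized, and may lie anywhere in the domain of strict hyperbolicity of the rigid-lid system. If the barotropic mode has size $\mu\geq\r$, we show that the error on the baroclinic mode is $\O(\mu\r^{1/2})$ for $d=1$ and $\O(\mu\r|\log\r|^{1/2})$ for $d=2$, and that both bounds are optimal. The approximation holds on the whole lifespan of the rigid-lid solution, unless $d=1$ and an explicit Burgers equation breaks first. In that case the lifespan of the free-surface solution converges to the breaking time.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
In a weakly stratified fluid, surface waves are much faster than internal waves, and oceanographers routinely remove them by replacing the surface with a flat lid. For this simplification to be reliable, one needs to know for which flows it applies, for how long, and with what error.

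For fully nonlinear shallow-water flows, the first rigorous answer is due to Duch\^ene~\cite{D14}. His main theorem concerns two layers in dimension $d=1$, with well-prepared data in $H^s$, $s>5/2$, and a restriction on the shear velocity which is stronger than the hyperbolicity of the limit system. It gives an error $\O(\r)$ on some time interval independent of $\r$. A corrected approximation with error $\O(\r^2)$ is also obtained there, for data in weighted spaces.

The closest earlier work is the sequel~\cite{D16}, which treats $N$ layers, $d\in\{1,2\}$ and ill-prepared data. It assumes that the shear velocities are below a non-explicit threshold, and again works on some time interval independent of $\r$. It gives the rate $\O(\r)$ for well-prepared data, and convergence without a rate for ill-prepared data when $d=2$. When $d=1$, it is remarked there that the rate $\O(\r)$ conjectured in~\cite[\S4.2]{D14} follows for ill-prepared data in weighted spaces. On the hyperbolicity of the systems, see~\cite{GLS,Mo}.

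Here we remove the assumptions of small shear and of localization, find the optimal rates, and determine the time of validity. The main point is that the leading error is kinematic: the barotropic flow displaces the water columns, and the internal waves are carried along. The size of this displacement follows from the conservation of mass.

Our variables come from~\cite{D14,D16}, and our uniform energy estimates adapt those of~\cite{D16}. The problem is akin to the incompressible limit of the Euler equations. In that setting, the use of dispersion goes back to Ukai~\cite{Uk}, and Cheng~\cite{Ch1,Ch2} obtained improved rates for the slow component in bounded domains by integrating the fast--slow interactions in time. Our blow-up argument uses the wave decomposition of John~\cite{Jo}; see also~\cite{Ho}.

\subsection{The models, and the main results}

\paragraph{The free-surface system.}
Fix rest depths $\delta_1,\dots,\delta_N>0$ and smooth positive functions $r_2,\dots,r_N$ of $\r^2$. The densities are $\gamma_n=1-\r^2\sum_{i>n}r_i$. The deformation of the surface is $\r\zeta_1$, and those of the interfaces are $\zeta_2,\dots,\zeta_N$. The depths are $h_1=\delta_1+\r\zeta_1-\zeta_2$ and $h_n=\delta_n+\zeta_n-\zeta_{n+1}$ for $n\geq 2$, with $\zeta_{N+1}=0$. On $\RR^d$, we consider
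\begin{equation}\label{FS}
\partial_th_n+\nabla\cdot(h_nu_n)=0,\qquad
\gamma_n(\partial_tu_n+u_n\cdot\nabla u_n)+\frac{\gamma_1}{\r}\nabla\zeta_1+\sum_{i=2}^nr_i\nabla\zeta_i=0\qquad(1\leq n\leq N).
\end{equation}
The system of~\cite{D14}, with its normalization $\epsilon=1$ and $\alpha=\r$, is the case $d=1$, $N=2$, $\delta_1=1$, $\delta_2=1/\delta$, $\gamma_1=\gamma$ and $r_2=\gamma+\delta=(1+\delta)/(1+\r^2)$.

Set $\bar\delta_n=\sum_{i\geq n}\delta_i$ and $c=\bar\delta_1^{1/2}$. Our unknown is $V=(z,u,q)$, where
\begin{equation}\label{var}
z=\frac{\zeta_1}c,\qquad u=\frac1{c^2}\sum_n\gamma_nh_nu_n,\qquad q=(\zeta_n,v_n)_{2\leq n\leq N},\qquad v_n=\gamma_nu_n-\gamma_{n-1}u_{n-1}.
\end{equation}
Let $Q=\nabla\Delta^{-1}\nabla\cdot$, $a=Qu$ and $w=u-a$; thus $w=0$ if $d=1$. The \emph{slow} (baroclinic) and \emph{fast} (barotropic) modes are
\[Z=\Pi V=(0,w,q),\qquad V^f=(I-\Pi)V=(z,a,0).\]
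We also need the mean velocity and the \emph{barotropic displacement},
\begin{equation}\label{xi}
\bar u=\frac1{c^2}\sum_nh_nu_n,\qquad \xi(t,x)=\int_0^tQ\bar u(t',x)\,\dd t'.
\end{equation}

\paragraph{The rigid-lid system.}
The limit system is
\begin{equation}\label{RL}
\zeta_1=0,\qquad\partial_th_n+\nabla\cdot(h_nu_n)=0,\qquad
\partial_tu_n+u_n\cdot\nabla u_n+\nabla\pi+\sum_{i=2}^nr_i(0)\nabla\zeta_i=0,
\end{equation}
where $\pi$ is the pressure at the lid. In the variables~\eqref{var} with $\r=0$, we write its solutions as $Z_\RL=(0,w_\RL,q_\RL)$, with $\nabla\cdot w_\RL=0$. When $d=1$, it is a system of $2N-2$ conservation laws, $\partial_tq+A(q)\partial_xq=0$.

For a unit vector $e\in\RR^d$, let $q_e=(\zeta_n,v_n\cdot e)_n$. The \emph{domain of strict hyperbolicity} is the open set
\[\Hy=\big\{q:\ h_n|_{\zeta_1=0}>0\text{ for all }n,\text{ and }A(q_e)\text{ has $2N-2$ distinct real eigenvalues for all }e\big\}.\]
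It contains $0$, because the eigenvalues of $A(0)$ are $\pm\sigma^{-1/2}$, with $\sigma$ ranging over the spectrum of a positive definite Jacobi matrix. For two layers,
\begin{equation}\label{H2}
\Hy=\big\{h_1>0,\ h_2>0,\ |v_2|^2<r_2(0)(h_1+h_2)\big\}.
\end{equation}

\paragraph{The barotropic waves.}
Let $LV=c(\nabla\cdot u,\nabla z,0)$, and let $V^\ac(t)=e^{-tL/\r}V^f(0)$ be the linear acoustic wave. If $d=2$, we set $V^\bt=V^\ac$. If $d=1$, we solve
\begin{equation}\label{Bu}
\partial_tb_\pm+\tfrac32b_\pm\partial_xb_\pm=0,\qquad b_\pm|_{t=0}=b_\pm^0=\tfrac12(u\pm z)|_{t=0},
\end{equation}
and set $\beta_\pm(t,x)=b_\pm(t,x\mp ct/\r)$ and $V^\bt=(\beta_+-\beta_-,\beta_++\beta_-,0)$. This is the fast mode approximation of~\cite[\S4.2]{D14}.

\paragraph{Main results.}
Define
\[\omega_1(\r)=\r^{1/2},\qquad\omega_2(\r)=\r\,|\log\r|^{1/2}.\]

\begin{Theorem}\label{T1}
Let $s>1+d/2$, $M\geq1$, $T>0$, and let $K\subset\Hy$ be compact. There exist $\r_0,C>0$ with the following property. Let $0<\r\leq\r_0$ and $|V^0|_{H^s}\leq M$, and assume that
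\begin{itemize}
\item[(a)] system~\eqref{RL} has a solution with $Z_\RL(0)=\Pi V^0$, such that $|Z_\RL|_{H^s}\leq M$ and $q_\RL\in K$ on $[0,T]$;
\item[(b)] if $d=1$, then $1+\frac32T\inf\partial_xb^0_\pm\geq1/M$.
\end{itemize}
Then~\eqref{FS} has a unique solution $V\in C([0,T];H^s)$ with $V(0)=V^0$. With $\mu=\r+|V^f(0)|_{H^s}$, the following holds for $0\leq t\leq T$.
\begin{enumerate}
\item One has $|V^f|_{H^s}\leq C\mu$ and
\[|Z-Z_\RL|_{H^{s-1}}\leq C\,\mu\,\omega_d(\r).\]
\item More precisely, $\big|Z(t,\cdot)-Z_\RL\big(t,\cdot-\xi(t,\cdot)\big)\big|_{H^{s-1}}\leq C\mu\r$.
\item If $d=1$, then $|V^f-V^\bt|_{H^{s-1}}\leq C\r^{1/2}$. If $d=2$, then $|V^f-V^\bt|_{L^2}\leq C\r^{1/8}$.
\item If $d=1$ and moreover $|V^0|_{L^p}\leq M$ for some $p\in[1,2]$, then
\[|Z-Z_\RL|_{H^{s-1}}\leq C\big(\mu+|V^f(0)|_{L^p}\big)\r^{1/p},\qquad|V^f-V^\bt|_{H^{s-1}}\leq C\r^{1/p}.\]
\end{enumerate}
\end{Theorem}

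Neither the error on the slow mode nor the time interval can be improved.

\begin{Theorem}\label{T2}
Let $s>1+d/2$.
\begin{enumerate}
\item Let $Z_\RL$ be as in (a), with $q_\RL(T)\not\equiv0$. There exist $c_0,\kappa_0>0$ such that, for all small $\r$ and all $\mu\in[\kappa_0\r,1]$, there is a datum with $\Pi V^0=Z_\RL(0)$ and $|V^f(0)|_{H^s}\leq\mu$ for which
\[|q(T)-q_\RL(T)|_{L^2}\geq c_0\,\mu\,\omega_d(\r).\]
If $d=1$ and $Z_\RL(0)\in L^p$ with $p\in[1,2]$, there are also data bounded in $H^s\cap L^p$ for which this error is at least $c_0\r^{1/p}$.
\item Let $V^0\in H^s$ be independent of $\r$, with $q^0$ taking values in $\Hy$. Let $T_\r$ be the lifespan of the solution of~\eqref{FS} in $H^s$ (with positive depths). Let $T_\RL$ be the supremum of the times $T$ for which (a) holds with some $K$ and $M$. Set
\[T_B=\Big(\tfrac32\max_\pm\sup(-\partial_xb^0_\pm)\Big)^{-1}\ \text{ if }d=1,\qquad T_B=\infty\ \text{ if }d=2.\]
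Then $T_\RL>0$, and
\[\lim_{\r\to0}\min\{T_\r,T_\RL\}=\min\{T_B,T_\RL\}.\]
\end{enumerate}
\end{Theorem}

In dimension one we also follow the dependence on the size of the data, as is done in~\cite{D14}.

\begin{Proposition}\label{P3}
Let $d=1$, $s>3/2$, $M_*>0$, and let $K\subset\Hy$ be compact. There exist $T_*,\r_0,C>0$ such that, if $\r\leq\r_0$, $|V^0|_{H^s}\leq M\leq M_*$ and $q^0\in K$, then both systems have a solution on $[0,T_*/M]$. With $\nu=|V^f(0)|_{H^s}+\r M$, one has
\[|V^f|_{H^s}\leq C\nu,\qquad|q-q_\RL|_{H^{s-1}}\leq C\nu\big(\r+\r t+M\sqrt{\r t}\big).\]
\end{Proposition}

\begin{Remark}\label{Rcomp}
The data in the main theorem of~\cite{D14} satisfy $\mu\lesssim\r$. For them, the error $\O(\r)$ on the interface and shear velocity becomes $\O(\r^{3/2})$, which is optimal. For well-prepared data with $d=2$, the optimal rate is $\r^2|\log\r|^{1/2}$. Item~4 with $p=1$ gives the rate $\O(\r)$ for ill-prepared data, with integrability in place of weights. Proposition~\ref{P3} extends the existence time $T/\max\{M,\r\}$ of~\cite{D14} to $T/M$ with explicit error bounds, and gives back the error $\O(M\r)$ on the shorter interval.

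The rigid-lid system of~\cite{D14} keeps $\gamma<1$. Its flux differs from ours by $\r^2$ times a smooth function vanishing at $0$. By the usual stability estimate for strictly hyperbolic systems, the two solutions differ by $\O(M\r^2t)$ in $H^{s-1}$. Hence our estimates hold for either system.
\end{Remark}

\begin{Remark}
Hyperbolicity is needed. If $A(q_e)$ has a non-real eigenvalue, the proof of Lemma~\ref{Lspec} shows that~\eqref{FS} is not hyperbolic for small $\r$. For two layers, this happens as soon as $|v_2|^2>r_2(0)(h_1+h_2)$. By comparison with~\eqref{H2}, the condition of~\cite{D14} has $h_2$ in place of $h_1+h_2$.
\end{Remark}

\begin{Remark}
As in~\cite{D14,D16}, the surface deformation is $\O(\r)$, which is the scaling of bounded energy. We deal with classical solutions only, and say nothing about weak solutions after $T_B$. No optimality is claimed for the exponents in item~3 of Theorem~\ref{T1}.
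\end{Remark}

\paragraph{Outline of the paper.}
Section~\ref{S2} describes the structure of the system and states the uniform energy estimates, whose proof is in Appendix~\ref{SA}. Theorem~\ref{T1} and Proposition~\ref{P3} are proved in Section~\ref{S3}, and Theorem~\ref{T2} in Section~\ref{S4}.

\paragraph{Notations.}
Constants never depend on $\r$, which is always taken small enough. We write $\Lambda=(1-\Delta)^{1/2}$. In an identity between functions, and unless another norm is specified, $\O(\alpha)$ is a term with $H^{s-1}$ norm at most $C\alpha$. We freely use that $H^{s-1}$ is an algebra and acts by multiplication on $H^\sigma$ for $0\leq\sigma\leq s-1$, as well as Moser's composition estimates and the commutator estimates
\begin{equation}\label{com}
\begin{aligned}
|[\Lambda^s,f]\nabla g|_{L^2}&\lesssim|\nabla f|_{L^\infty}|g|_{H^s}+|\nabla f|_{H^{s-1}}|\nabla g|_{L^\infty},\\
|[\Lambda^\sigma,f]g|_{L^2}&\lesssim|\nabla f|_{H^{s-1}}|g|_{H^{\sigma-1}}\qquad(0\leq\sigma\leq s);
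\end{aligned}
\end{equation}
see~\cite[App.~B]{La}.

\section{Preliminary results}\label{S2}

The change of variables~\eqref{var} is inverted by
\begin{equation}\label{inv}
\gamma_nu_n=\sum_{i=2}^nv_i+\frac{c^2u-\sum_{i=2}^N(\bar\delta_i+\zeta_i)v_i}{c^2+\r cz}.
\end{equation}
Thus $u_n$ is a smooth function of $(\r^2,\r z,u,q)$, vanishing at $(u,q)=0$. At $\r=0$ it equals $u+\tilde u_n(q)$, where $\tilde u_n$ is a polynomial and $\sum h_n\tilde u_n=0$. System~\eqref{FS} becomes
\begin{equation}\label{FS2}
\left\{\begin{aligned}
&\partial_tz+\tfrac c\r\nabla\cdot\bar u=0,\\
&\partial_tu+\gamma_1\big(\tfrac c\r+z\big)\nabla z+c^{-2}\,\nabla\cdot\Big(\sum_n\gamma_nh_nu_n\otimes u_n+\sum_{n\geq2}r_n\big(\bar\delta_n\zeta_n+\tfrac12\zeta_n^2\big)I\Big)=0,\\
&\partial_t\zeta_n+\nabla\cdot\sum_{i\geq n}h_iu_i=0,\\
&\partial_tv_n+r_n\nabla\zeta_n+\gamma_nu_n\cdot\nabla u_n-\gamma_{n-1}u_{n-1}\cdot\nabla u_{n-1}=0.
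\end{aligned}\right.
\end{equation}
Since $1-\gamma_n$ is of order $\r^2$, this has the form
\begin{equation}\label{FS3}
\partial_tV+\tfrac1\r LV+B_\r[V]V=0,\qquad B_\r[V]=\sum_l\sB^l_\r(V)\partial_l,
\end{equation}
where the matrices $\sB_\r^l(V)$ are smooth in $(\r,V)$ up to $\r=0$. Substituting $u_n=u+\tilde u_n(q)$, we find
\begin{equation}\label{B0}
B_0[V]V=\Big(0,\ \nabla\cdot\big(u\otimes u+\mathbb T(q)\big)+z\nabla z,\ u\cdot\nabla q+\mathcal A(q)\nabla q+\mathcal C(q)\nabla u\Big).
\end{equation}
Here $\mathbb T,\mathcal A,\mathcal C$ are polynomial in $q$, $\mathbb T(0)=0$, and $\mathcal A=A$ if $d=1$. The components of $\mathcal C(q)\nabla u$ are $(\bar\delta_n+\zeta_n)\nabla\cdot u$ and $v_n\cdot\nabla u$. If $|V|_{H^s}\leq M$, then~\eqref{inv} and~\eqref{FS2} give
\begin{equation}\label{rem}
|\bar u-u|_{H^s}\leq C\r^2M,\qquad B_\r[V]V-B_0[V]V=\Big(\O(\r M),\ \O(\r|z|_{H^s}+\r^2M),\ \O(\r|z|_{H^s}+\r^2M)\Big).
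\end{equation}
The rigid-lid system reads
\begin{equation}\label{RL2}
\partial_tZ+B_0[Z]Z+(0,\nabla\pi(Z),0)=0,\qquad\pi(Z)=-\Delta^{-1}\nabla\cdot\nabla\cdot\big(w\otimes w+\mathbb T(q)\big).
\end{equation}

We denote by $i\sL(k)$, $i\sB_\r(V,k)$ and $\Pi(k)$ the symbols of $L$, $B_\r[V]$ and $\Pi$, and set $\sA=\r^{-1}\sL+\sB_\r$. When $d=1$, these matrices are taken at $k=1$. Note that $\sL\Pi=\Pi\sL=0$.

\begin{Lemma}\label{Lspec}
Let $K\subset\Hy$ be compact and $m>0$. The following holds for $q\in K$, $|V|\leq m$ and $\r$ small.
\begin{enumerate}
\item If $d=1$, then $\sA(V)$ has simple real eigenvalues $\lambda_j$, $j\in\{+,-,1,\dots,2N-2\}$, with spectral projectors $P_j$. All the $P_j$, as well as $\lambda_\pm\mp c/\r$ and $\lambda_1,\dots,\lambda_{2N-2}$, are smooth in $(\r,V)$ up to $\r=0$. At $\r=0$, $P_\pm$ is the orthogonal projector onto $(1,\pm1,0)$, and the other $P_j$ are the spectral projectors of $A(q)$, extended by zero.
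\item If $d=2$, there is a symmetric positive definite matrix $S(\r,V,k)$, smooth up to $\r=0$ and homogeneous of degree $0$ in $k\neq0$, such that $S\sA$ is symmetric and
\begin{equation}\label{S}
S=I-\Pi(k)+\Pi(k)S_0(q,k)\Pi(k)+\r S_1(\r,V,k),\qquad S_0,\,S_1\text{ smooth and symmetric}.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $d=1$. The matrix $\r\sA=\sL+\r\sB_\r$ is a smooth perturbation of $\sL$, whose eigenvalues $\pm c$ are simple. This gives $\lambda_\pm$ and $P_\pm$. Let $R=I-P_+-P_-$, so that $R-\Pi$ is $\r$ times a smooth matrix. Then
\[\sA R=R\sA R=\r^{-1}(R-\Pi)\sL(R-\Pi)+R\sB_\r R\]
is smooth up to $\r=0$. There it equals $\Pi\sB_0\Pi$, which acts as $uI+A(q)$ on the range of $\Pi$. For a large constant $\kappa$, the eigenvalues of $uI+A(q)$ are therefore simple eigenvalues of $\sA R+\kappa(I-R)$ at $\r=0$. Simple real eigenvalues of a real matrix remain so under perturbation, and are smooth together with their projectors. This proves item~1.

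Let $d=2$ and $k=e$, with $|e|=1$. For a vector $X=(\dot z,\dot u,\dot q)$, set
\[X_e=(\dot z,\dot u\cdot e,\dot q_e),\qquad\ell_nX=\big(\dd u_n(V)X\big)\cdot e^\perp.\]
In the original variables, the symbol of~\eqref{FS} in the direction $e$ is block diagonal. The depths and normal velocities obey the one-dimensional system, and the $n$-th tangential velocity is transported with speed $u_n\cdot e$. The map~\eqref{var} commutes with taking normal components. Hence
\[(\sA X)_e=\sA^{(d=1)}(V_e)X_e,\qquad\ell_n\sA=(u_n\cdot e)\ell_n,\]
and $X\mapsto(X_e,\ell_1X,\dots,\ell_NX)$ is an isomorphism, also at $\r=0$. The quadratic form
\[SX\cdot X=\sum_j|P_j(V_e)X_e|^2+\sum_n(\ell_nX)^2\]
is thus positive definite and symmetrizes $\sA$. At $\r=0$, the terms $j=\pm$ add up to $|(I-\Pi)X|^2$, and the other terms depend only on $q$, $e$ and $\Pi X$. This gives~\eqref{S}.
\end{proof}

Systems with a smooth symbolic symmetrizer are locally well-posed in $H^s$, $s>1+d/2$. Their solutions can be continued as long as they stay bounded in $H^s$, with values in a compact subset of the region where the symmetrizer is defined~\cite[Chap.~7]{Me}. By Lemma~\ref{Lspec}, this applies to~\eqref{FS3} for each small $\r$. The next estimates are uniform in $\r$.

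\begin{Proposition}\label{Pen}
Let $V\in C([0,T];H^s)$ solve~\eqref{FS3}, with $q\in K$ and $|V|_{W^{1,\infty}}\leq m$. If $d=2$, assume $m\geq1$.
\begin{enumerate}
\item One has $|V(t)|_{H^s}\leq C_1e^{Cmt}|V(0)|_{H^s}$, where $C_1$ and $C$ depend on $s$, $K$ and an upper bound for $m$. If $d=1$, then $C_1$ depends only on $K$.
\item Assume also $|V|_{H^s}\leq M$, with $M\geq1$ if $d=2$. Let $0\leq\sigma\leq s$, and let $W\in C([0,T];H^\sigma)$ solve one of the systems
\begin{gather}
\partial_tW+\tfrac1\r LW+B_\r[V]W=F,\label{lin1}\\
\partial_tW+\Pi B_0[V]W=F,\qquad W=\Pi W.\label{lin2}
\end{gather}
Then, with $C$ depending on $s$, $K$ and an upper bound for $M$,
\[|W(t)|_{H^\sigma}\leq Ce^{CMt}\Big(|W(0)|_{H^\sigma}+\int_0^t|F|_{H^\sigma}\Big).\]
If $d=1$, the same holds with $L^p$, $1\leq p\leq2$, in place of $H^\sigma$.
\end{enumerate}
\end{Proposition}

The case $\sigma=0$, applied to the difference of two solutions, shows that such a $V$ is the only solution in $C([0,T];H^s)$ with its initial value. We end this section with two elementary tools.

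\begin{Lemma}\label{Lcomp}
Let $\xi\in H^s$ with $|\nabla\xi|_{H^{s-1}}$ small, and let $\Phi(x)=x-\xi(x)$. Then $|f\circ\Phi|_{H^\sigma}\leq C|f|_{H^\sigma}$ for $0\leq\sigma\leq s$, and
\begin{gather*}
|(\nabla f)\circ\Phi-\nabla(f\circ\Phi)|_{H^{s-1}}\leq C|\nabla\xi|_{H^{s-1}}|f|_{H^s},\\
|f\circ\Phi-f|_{H^{s-1}}\leq C\big(|\xi|_{L^\infty}+|\nabla\xi|_{H^{s-1}}\big)|f|_{H^s}.
\end{gather*}
\end{Lemma}

\begin{proof}
The map $\Phi$ is bi-Lipschitz, so the first bound holds for $\sigma=0$ and $\sigma=1$, and in between by interpolation. The chain rule gives it for larger $\sigma$ by induction, and gives the second bound. For the third, write $f\circ\Phi-f=-\xi\cdot\int_0^1(\nabla f)(\cdot-\theta\xi)\,\dd\theta$ and commute $\Lambda^{s-1}$ with $\xi$, using~\eqref{com}.
\end{proof}

\begin{Lemma}\label{Lint}
Let $0<t\leq T$. If $|\xi|_{L^2}\leq\alpha t$ and $|\nabla\xi|_{H^1}\leq\alpha\r$, then $|\xi|_{L^\infty}\leq C\alpha\sqrt{\r t}$ if $d=1$, and $|\xi|_{L^\infty}\leq C(T)\,\alpha\,\omega_2(\r)$ if $d=2$.
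\end{Lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[|\hat\xi|_{L^1}^2\leq C\alpha^2\int_{\RR^d}\frac{\dd k}{t^{-2}+\r^{-2}|k|^2(1+|k|^2)}.\]
The integral is at most $\pi\r t$ if $d=1$, and at most $C(T)\r^2|\log\r|$ if $d=2$.
\end{proof}

\section{Proof of the main result}\label{S3}

\noindent{\bf Strategy.}
We first assume that the solution exists and is bounded, and estimate its two modes. The fast mode acts on the slow one through terms which are not small, but which are essentially linear in $\partial_t\xi$. They are removed by evaluating the rigid-lid solution at $x-\xi$. This change of coordinates is almost a translation, since $\nabla\xi$ is of the order of the surface deformation. A continuity argument then removes the assumption.

In Sections~\ref{S31}--\ref{S33}, $V\in C([0,T];H^s)$ solves~\eqref{FS3}, with $q\in K$ and $|V|_{H^s}\leq M$, and $M\geq1$ if $d=2$. We set
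\[\nu=|V^f(0)|_{H^s}+\r M.\]
Constants depend only on $s$, $K$ and upper bounds for $M$ and $MT$. In particular $T$ is bounded whenever $M\geq1$. By~\eqref{FS3}, $\partial_tZ=\O(M)$.

\subsection{Size of the fast mode and of the displacement}\label{S31}

As in~\cite{D14}, we subtract the rigid-lid pressure from the surface deformation. Let $z^\sharp=z-\frac\r c\pi(Z)$ and $V^\sharp=(z^\sharp,a,0)$. We have $|\pi(Z)|_{H^s}+|\partial_t\pi(Z)|_{H^{s-1}}\leq CM$. Applying $I-\Pi$ to~\eqref{FS3} and using~\eqref{B0} and~\eqref{rem}, we get
\begin{equation}\label{fast}
\partial_tV^\sharp+\tfrac1\r LV^\sharp+(0,\mathcal F,0)=\O(\r M),\qquad\mathcal F=Q\big(a\cdot\nabla w+u\cdot\nabla a+u\,\nabla\cdot a\big)+z\nabla z.
\end{equation}

\begin{Lemma}\label{Lfast}
One has $|V^f|_{H^s}\leq C\nu$. If $M\geq1$, then
\begin{equation}\label{acou}
|V^f-V^\ac|_{H^s}\leq C\Big(|\nabla V^f(0)|_{H^{s-1}}+\sup_{[0,T]}|V^\ac|_{L^\infty}+\r\Big).
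\end{equation}
If $d=1$ and $1\leq p\leq2$, then $|V^f|_{L^p}+|\bar u|_{L^p}\leq C\nu_p$, where $\nu_p=|V^f(0)|_{L^p}+\r|V(0)|_{L^p}$.
\end{Lemma}

\begin{proof}
Let $d=1$. Then~\eqref{FS2} is conservative: $\r\partial_tV+\partial_x\Gamma=0$, where $\Gamma=\sL V+\r G_\r(V)$, $G_\r(0)=0$ and $\dd G_\r=\sB_\r$. Hence
\[\partial_t\Gamma=\r\sA\partial_tV=-\sA\partial_x\Gamma.\]
So $\Gamma$, like $V$, solves~\eqref{lin1} with $F=0$. Since $|\sL V|=c|V^f|$, Proposition~\ref{Pen} gives the bounds on $V^f$ in $H^s$ and in $L^p$. The bound on $\bar u$ follows from $|\bar u-u|\leq C\r^2|V|$.

Now let $M\geq1$ and $d\in\{1,2\}$. The function $\dot V=\r\partial_tV=-LV+\O(\r)$ solves~\eqref{lin1} with $F=\O(|\dot V|_{H^{s-1}})$. Since $|LV|_{H^{s-1}}=c|\nabla V^f|_{H^{s-1}}$, Proposition~\ref{Pen} and Gronwall's lemma give
\begin{equation}\label{grad}
|\nabla V^f|_{H^{s-1}}\leq C\big(|\nabla V^f(0)|_{H^{s-1}}+\r\big).
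\end{equation}
In the term $a\cdot\nabla w$ of $\mathcal F$, write $a=(a-a^\ac)+a^\ac$. This yields
\[|\mathcal F|_{L^2}\leq C\big(|\nabla V^f|_{L^2}+|V^\sharp-V^\ac|_{L^2}+|V^\ac|_{L^\infty}\big).\]
As $L$ is skew-adjoint, \eqref{fast}, \eqref{grad} and Gronwall's lemma bound $|V^\sharp-V^\ac|_{L^2}$ by the right-hand side of~\eqref{acou}. Together with~\eqref{grad}, this proves~\eqref{acou}. Finally, \eqref{acou} implies $|V^f|_{H^s}\leq C\nu$, which settles the case $d=2$.
\end{proof}

Integrating the first equation of~\eqref{FS2} in time, we obtain
\begin{equation}\label{mass}
\nabla\cdot\xi=-\tfrac\r c\,\big(z-z(0)\big).
\end{equation}
Since $\xi=Q\xi$, Lemma~\ref{Lfast} and~\eqref{rem} give
\begin{equation}\label{xi1}
|\nabla\xi|_{H^s}\leq C\r\nu,\qquad|\partial_t\xi-a|_{H^s}\leq C\r\nu,\qquad|\xi|_{L^2}\leq C\nu t.
\end{equation}
By Lemma~\ref{Lint},
\begin{equation}\label{xi2}
|\xi|_{L^\infty}\leq C\nu\sqrt{\r t}\quad(d=1),\qquad|\xi|_{L^\infty}\leq C\nu\,\omega_2(\r)\quad(d=2).
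\end{equation}
If $d=1$, we also have $|\xi|_{L^p}\leq C\nu_pt$ and $|\partial_x\xi|_{L^p}\leq C\r\nu_p$. Hence
\begin{equation}\label{xi3}
|\xi|_{L^\infty}\leq\big(p\,|\xi|_{L^p}^{p-1}|\partial_x\xi|_{L^p}\big)^{1/p}\leq C\nu_p\,t^{1-1/p}\r^{1/p}.
\end{equation}

\subsection{Approximation of the slow mode}\label{S32}

\begin{Proposition}\label{Pslow}
Let $Z_\RL$ solve~\eqref{RL2} on $[0,T]$, with $Z_\RL(0)=Z(0)$ and $|Z_\RL|_{H^s}\leq M$. Let $\Phi(t,x)=x-\xi(t,x)$. Then
\[|Z-Z_\RL\circ\Phi|_{H^{s-1}}\leq C\r\nu(1+t),\qquad|Z-Z_\RL|_{H^{s-1}}\leq C\r\nu(1+t)+CM|\xi|_{L^\infty}.\]
\end{Proposition}

\begin{proof}
\emph{The slow equation.} We insert $u=w+a$ into~\eqref{B0}. For $Y=(0,\hat w,\hat q)$, set
\begin{align*}
\mathcal E(Y)\nabla a&=\big(0,\ \hat w\cdot\nabla a+\hat w\,\nabla\cdot a,\ \mathcal C(\hat q)\nabla a\big),\\
\mathcal M(Y)&=B_0[Y]Y+a\cdot\nabla Y+\mathcal E(Y)\nabla a+(0,a\,\nabla\cdot a,0).
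\end{align*}
Since $a$ is a gradient, $B_0[V]V=\mathcal M(Z)+\big(0,\frac12\nabla(|a|^2+z^2),0\big)$. The projector $\Pi$ annihilates the last term. By~\eqref{rem} and Lemma~\ref{Lfast},
\begin{equation}\label{slow}
\partial_tZ+\Pi\mathcal M(Z)=\O(\r\nu).
\end{equation}

\emph{Construction of the approximate solution.} Define
\[Y_0=Z_\RL\circ\Phi,\qquad Y_1=-\mathcal E(Y_0)\nabla\xi+\tfrac\r c\,(0,za,0),\qquad Y=\Pi(Y_0+Y_1).\]
By~\eqref{xi1} and Lemma~\ref{Lcomp}, $|Y_0|_{H^s}\leq CM$ and $|Y_1|_{H^s}\leq C\r\nu$. If $d=2$, Piola's identity shows that ${\rm adj}(D\Phi)\,(w_\RL\circ\Phi)$ is divergence free. This field differs from $w_\RL\circ\Phi$ by at most $C\r\nu$ in $H^s$, so $|(I-\Pi)Y_0|_{H^s}\leq C\r\nu$. If $d=1$, then $(I-\Pi)Y_0=0$. In both cases,
\begin{equation}\label{YY}
|Y-Y_0|_{H^s}\leq C\r\nu.
\end{equation}

We have $\partial_tY_0=(\partial_tZ_\RL)\circ\Phi-\partial_t\xi\cdot\big((\nabla Z_\RL)\circ\Phi\big)$. By~\eqref{RL2}, \eqref{xi1} and Lemma~\ref{Lcomp},
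\[\partial_tY_0=-B_0[Y_0]Y_0-\big(0,\nabla(\pi(Z_\RL)\circ\Phi),0\big)-a\cdot\nabla Y_0+\O(\r\nu).\]
In particular $\partial_tY_0=\O(M)$. Next, \eqref{FS3} gives $\frac\r c\partial_tz=-\nabla\cdot a+\O(\r M)$ and $\frac\r c\partial_ta=-\nabla z+\O(\r M)$. Since $z$ and $a$ are $\O(\nu)$, we find
\[\partial_tY_1=-\mathcal E(Y_0)\nabla a-(0,a\,\nabla\cdot a+z\nabla z,0)+\O(\r\nu).\]
Adding these two identities, we see that $\partial_t(Y_0+Y_1)+\mathcal M(Y_0)$ equals a term $(0,\nabla(\cdots),0)$ up to $\O(\r\nu)$. We apply $\Pi$ and use~\eqref{YY} to get
\begin{equation}\label{slowY}
\partial_tY+\Pi\mathcal M(Y)=\O(\r\nu).
\end{equation}

\emph{Stability.} Let $W=Z-Y$. Since $W=\Pi W$, formula~\eqref{B0} shows that $B_0[Z]W+a\cdot\nabla W=B_0[V]W$. Subtracting~\eqref{slowY} from~\eqref{slow}, we obtain
\begin{align*}
\partial_tW+\Pi B_0[V]W&=-\Pi\Big((B_0[Z]-B_0[Y])Y+(\mathcal E(Z)-\mathcal E(Y))\nabla a\Big)+\O(\r\nu)\\
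&=\O\big(M|W|_{H^{s-1}}+\r\nu\big).
\end{align*}
Moreover $W(0)=\O(\r\nu)$. Proposition~\ref{Pen} and Gronwall's lemma yield $|W|_{H^{s-1}}\leq C\r\nu(1+t)$. With~\eqref{YY}, this is the first estimate. The second follows from Lemma~\ref{Lcomp}.
\end{proof}

\subsection{Approximation of the fast mode}\label{S33}

\begin{Proposition}\label{Pfast}
Let $M\geq1$. If $d=2$, then $|V^f-V^\bt|_{L^2}\leq C\r^{1/8}$. If $d=1$, if (b) holds and if $|V^f(0)|_{L^p}\leq M$ with $p\in[1,2]$, then $|V^f-V^\bt|_{H^{s-1}}\leq C\r^{1/p}$.
\end{Proposition}

\begin{proof}
\emph{The case $d=2$.} We use the Strichartz estimate $\|e^{it|D|}f\|_{L^4(\RR;L^\infty(\RR^2))}\leq C|f|_{H^1}$; see~\cite{GV}. On the range of $I-\Pi$, the group $e^{-tL/\r}$ is a combination of $e^{\pm ict|D|/\r}$ with bounded Fourier multipliers. As $B_\r[V]V$ is bounded in $H^1$, Duhamel's formula gives $\|V^f\|_{L^4(0,T;L^\infty)}\leq C\r^{1/4}$. By the inequality $|\nabla f|_{L^4}^2\leq C|f|_{L^\infty}|f|_{H^2}$,
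\[|\mathcal F|_{L^2}\leq C\big(|V^f|_{L^\infty}+|\nabla V^f|_{L^4}\big)\leq C|V^f|_{L^\infty}^{1/2}.\]
The $L^2$ estimate for~\eqref{fast} concludes.

\emph{The case $d=1$.} By (b), $|\partial_xb_\pm|_{L^\infty}\leq M|\partial_xb^0_\pm|_{L^\infty}$ on $[0,T]$, so $b_\pm$ is bounded in $H^s$. Its $L^p$ norm is conserved. Let $X_\pm=\partial_t\pm\frac c\r\partial_x$ and $f^\sharp_\pm=\frac12(u\pm z^\sharp)$. Here $\mathcal F=\partial_x(u^2+\frac12z^2)$, so~\eqref{fast} reads
\[X_\pm f^\sharp_\pm+\partial_x\Big(\tfrac34(f_+^\sharp)^2+\tfrac34(f_-^\sharp)^2+\tfrac12f^\sharp_+f^\sharp_-\Big)=\O(\r).\]
In particular $X_\pm f^\sharp_\pm=\O(1)$ and $X_\pm f^\sharp_\mp=\pm\frac{2c}\r\partial_xf^\sharp_\mp+\O(1)$. Therefore the functions
\[g_\pm=f^\sharp_\pm\pm\frac\r{2c}\Big(\tfrac34(f^\sharp_\mp)^2+\tfrac12f^\sharp_+f^\sharp_-\Big)\]
satisfy the diagonal system
\begin{equation}\label{g}
X_\pm g_\pm+\big(\tfrac32g_\pm+\tfrac12g_\mp\big)\partial_xg_\pm=\O(\r).
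\end{equation}

The remaining coupling is a phase shift. Set
\[\phi_\pm(t,x)=\frac\r{4c}\int_{x-ct/\r}^{x+ct/\r}b_\mp(t,y)\,\dd y.\]
Then $|\partial_x\phi_\pm|_{H^s}\leq C\r$, and $|\phi_\pm|_{L^\infty}\leq C\r^{1/p}$ by H\"older's inequality. Since $\partial_tb_\mp=-\frac34\partial_y(b_\mp^2)$, we have $X_\pm\phi_\pm=\frac12\beta_\mp+\O(\r)$. Let $\tilde\beta_\pm(t,x)=\beta_\pm(t,x-\phi_\pm(t,x))$. By Lemma~\ref{Lcomp}, $\tilde\beta_\pm$ is bounded in $H^s$, $\tilde\beta_\pm-\beta_\pm=\O(\r^{1/p})$, and
\[X_\pm\tilde\beta_\pm+\big(\tfrac32\tilde\beta_\pm+\tfrac12\beta_\mp\big)\partial_x\tilde\beta_\pm=\O(\r).\]
Comparing with~\eqref{g}, we see that $E_\pm=g_\pm-\tilde\beta_\pm$ satisfies $E_\pm(0)=\O(\r)$ and
\[X_\pm E_\pm+\big(\tfrac32g_\pm+\tfrac12g_\mp\big)\partial_xE_\pm=\O\big(|E_+|_{H^{s-1}}+|E_-|_{H^{s-1}}+\r^{1/p}\big).\]
The constant speeds $\pm c/\r$ do not contribute to the $H^{s-1}$ estimate for these transport equations. Thus $E_\pm=\O(\r^{1/p})$, and $\frac12(u\pm z)=\beta_\pm+\O(\r^{1/p})$.
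\end{proof}

\subsection{Completion of the proof}\label{S34}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $\varepsilon\in(0,1]$ such that the closed $\varepsilon$-neighborhood $K'$ of $K$ lies in $\Hy$. The function $V_{\rm app}=Z_\RL+V^\bt$ is bounded in $H^s$ on $[0,T]$, uniformly in $\r$. It is continuous in time with values in $W^{1,\infty}$, and $V_{\rm app}(0)=V^0$.

Let $T^\sharp\in(0,T]$ be the supremum of the times up to which the solution exists and satisfies $|V-V_{\rm app}|_{W^{1,\infty}}\leq\varepsilon$. On $[0,T^\sharp)$ we have $q\in K'$, and $V$ is bounded in $W^{1,\infty}$. By item~1 of Proposition~\ref{Pen}, $V$ is bounded in $H^s$, uniformly in $\r$. So the results of Sections~\ref{S31}--\ref{S33} apply, with $K'$ in place of $K$ and a larger $M$.

Proposition~\ref{Pslow}, \eqref{xi2} and Proposition~\ref{Pfast} with $p=2$ give $|V-V_{\rm app}|_{L^2}\leq C\r^{1/8}$. Interpolating with the $H^s$ bound, we obtain, for some $\theta=\theta(s)>0$,
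\begin{equation}\label{Lip}
|V-V_{\rm app}|_{W^{1,\infty}}\leq C\r^\theta.
\end{equation}
For small $\r$ this is less than $\varepsilon/2$. By the continuation criterion, $T^\sharp=T$ and the solution exists on $[0,T]$.

Since $\nu\leq C\mu$, items~1 and~2 follow from Lemma~\ref{Lfast}, Proposition~\ref{Pslow} and~\eqref{xi2}. Item~3 is Proposition~\ref{Pfast} with $p=2$. Item~4 follows from the same two propositions and~\eqref{xi3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P3}]
Let $K'\subset\Hy$ be a compact neighborhood of $K$, and let $C_1$ be the corresponding constant of Proposition~\ref{Pen}. As long as $q\in K'$ and $|V|_{H^s}\leq2C_1M$, we have $|V|_{H^s}\leq C_1e^{CMt}M$ and $|q-q^0|_{L^\infty}\leq CMt$. So both conditions persist on $[0,T_*/M]$ if $T_*$ is small. The same classical argument applies to $\partial_tq+A(q)\partial_xq=0$. We conclude by Lemma~\ref{Lfast}, Proposition~\ref{Pslow} and~\eqref{xi2}.
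\end{proof}

\section{Optimality}\label{S4}

\subsection{The convergence rate}
We prove item~1 of Theorem~\ref{T2} by choosing a long barotropic wave which saturates Lemma~\ref{Lint}. Take $V^0=Z_\RL(0)+(0,a^0,0)$, with $a^0$ defined as follows.
\begin{itemize}
\item If $d=1$, then $a^0(x)=\mu\r^{1/2}\chi(\r x)$, where $0\leq\chi\in C^\infty_c$, $\chi(0)>0$ and $|\chi|_{H^s}=1$.
\item If $d=2$, then
\[\widehat{a^0}(k)=c_1\mu\,\frac{k_1k}{|k|^2}\,\frac{G(k)}{|G|_{L^2}},\qquad G(k)=\frac{\r\sin(cT|k|/\r)}{c|k|}\,\mathbf 1_{|k|\leq\r^{1/2}},\]
where the constant $c_1>0$ is such that $|a^0|_{H^s}\leq\mu$.
\end{itemize}
In both cases $a^0=Qa^0$, $|a^0|_{H^s}\leq\mu$, and
\[|\nabla a^0|_{H^{s-1}}+\sup_t|V^\ac|_{L^\infty}\leq C\mu\r^{1/2}.\]
In particular (b) holds for small $\r$, and Theorem~\ref{T1} applies with $M+1$ in place of $M$. By~\eqref{acou}, $|V^f-V^\ac|_{H^s}\leq C(\mu\r^{1/2}+\r)$.

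Let $\xi^\ac=\int_0^ta^\ac$. It satisfies~\eqref{mass} with $z^\ac$ in place of $z$. Applying Lemma~\ref{Lint} to $\xi-\xi^\ac$, we get
\begin{equation}\label{xiac}
|\xi-\xi^\ac|_{L^\infty}\leq C(\mu\r^{1/2}+\r)\,\omega_d(\r).
\end{equation}
Since $a^\ac=\cos(ct|D|/\r)a^0$, we have $\xi^\ac(T,0)=l\,e_1$, where $e_1$ is the first basis vector and
\[l=\frac{\mu\r^{1/2}}{2c}\int_{-cT}^{cT}\chi\quad(d=1),\qquad l=c_2\,\mu\,|G|_{L^2}\quad(d=2),\]
for a constant $c_2>0$. When $d=2$,
\[|G|_{L^2}^2=\frac{2\pi\r^2}{c^2}\int_0^{cT\r^{-1/2}}\frac{\sin^2y}y\,\dd y.\]
Thus in both dimensions $l$ is bounded above and below by constant multiples of $\mu\omega_d(\r)$.

As $q_\RL(T)$ is a non-zero element of $H^s$, there is a ball $\mathcal B$ centered at $0$ on which $\partial_1q_\RL(T)\not\equiv0$. By~\eqref{xiac}, the bound $|\nabla\xi|_{L^\infty}\leq C\mu\r$, and $\r\leq\mu/\kappa_0$,
\[\sup_{\mathcal B}|\xi(T,\cdot)-l\,e_1|\leq C\,l\,\big(\r^{1/2}+\kappa_0^{-1}+\r/\omega_d(\r)\big).\]
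The function $\nabla q_\RL(T)$ is bounded and uniformly continuous, and $l\to0$. So item~2 of Theorem~\ref{T1} and Taylor's formula give
\[\big|q(T)-q_\RL(T)+l\,\partial_1q_\RL(T)\big|_{L^2(\mathcal B)}\leq l\,\big(C\kappa_0^{-1}+o(1)\big)\qquad(\r\to0),\]
uniformly in $\mu$. For $\kappa_0$ large and $\r$ small, the error is therefore at least $\frac l2|\partial_1q_\RL(T)|_{L^2(\mathcal B)}$, as claimed.

Finally, if $d=1$, the choice $\mu=\r^{1/p-1/2}$ gives $a^0=\r^{1/p}\chi(\r\,\cdot)$, which is bounded in $L^p$, and $\mu\omega_1(\r)=\r^{1/p}$. \qed

\subsection{The time of validity}
We now prove item~2 of Theorem~\ref{T2}.

\medskip\noindent\emph{Positivity of $T_\RL$.}
Solve~\eqref{FS3} with datum $Z^0=\Pi V^0$. As long as $|V-Z^0|_{W^{1,\infty}}$ is below a small fixed constant, $V$ is bounded in $H^s$ by Proposition~\ref{Pen}. Since $LZ^0=0$, Duhamel's formula gives $V-Z^0=\O(t)$. By interpolation, the condition persists on a time interval independent of $\r$. There $V^f=\O(\r)$ by Lemma~\ref{Lfast}, and $\partial_tZ=\O(1)$. By Ascoli's theorem a subsequence converges locally in $C^0_tC^1_x$, and the limit satisfies (a).

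\medskip
Theorem~\ref{T1} gives $\liminf T_\r\geq\min\{T_B,T_\RL\}$. It remains to show that $\limsup T_\r\leq T_B$ when $d=1$ and $T_B<T_\RL$. After a reflection in $x$ we may assume that $\min\partial_xb^0_+=-2/(3T_B)$. Fix a small $\tau>0$ and set $t_0=T_B-\tau$. We assume that $T_\r>t_0+3\tau$ along a sequence $\r\to0$, and seek a contradiction. Below, constants do not depend on $\tau$, but $\r$ is small in terms of $\tau$. The symbol $\O$ now denotes pointwise bounds.

\medskip\noindent\emph{Equations along characteristics.}
Let $W=\partial_xV$, $D_j=\partial_t+\lambda_j\partial_x$ and $f_\pm=\frac12(u\pm z)$. Choose smooth right and left eigenvectors for $\lambda_+$, with
\[\ee_+=(1,1,0)^\top+\O(\r),\qquad\ell_+=\tfrac12(1,1,0)+\O(\r),\qquad\ell_+\ee_+=1.\]
Write $W=y\,\ee_++W'$, where $y=\ell_+W$ and $W'=\sum_{j\neq+}P_jW$. Wherever Lemma~\ref{Lspec} applies, we have $D_jV=(\lambda_j-\sA)W$ and
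\begin{equation}\label{John}
D_j(P_jW)=\dd P_j\big[(\lambda_j-\sA)W\big]W-P_j\,\dd\sA[W]W.
\end{equation}
This holds in the sense of distributions. It also holds along characteristics, because $\lambda_j$ is $C^1$ and the right-hand side is continuous.

The right-hand side of~\eqref{John} is a quadratic form in $W$ with coefficients bounded uniformly in $\r$. Indeed, $\dd P_\pm=\O(\r)$. For the other $j$, $|\dd P_j[X]|\leq C(|X_q|+\r|X|)$, where $X_q$ is the $q$-component of $X$, and the $q$-rows of $\lambda_j-\sA$ are bounded. For $j\neq+$, this form vanishes at $W=\ee_+$: to see this, differentiate $P_j\sA=\lambda_jP_j$ in the direction $\ee_+$ and apply the result to $\ee_+$.

Similarly, $D_+y=\dd\ell_+[(\lambda_+-\sA)W']W-\ell_+\dd\sA[W]W$, and $\ell_+\dd\sA[\ee_+]\ee_+=\frac32+\O(\r)$ by~\eqref{B0}. So, as long as $W'$ is bounded,
\begin{equation}\label{ode1}
D_+y=-\big(\tfrac32+\O(\r)\big)y^2+\O(1+|y|),\qquad D_j(P_jW)=\O(1+|y|)\quad(j\neq+).
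\end{equation}
The linear forms $f_\pm$ are left eigenvectors of $\sL$ for $\pm c$. Hence $D_jV=(\lambda_j-\sA)W$ gives
\begin{gather}
D_+f_+=\O(1),\qquad D_-f_-=\O(1+|y|),\qquad D_1q=\O(1+|y|),\label{ode2}\\
\r D_jf_+=-\kappa_jy+\O(1)\quad\text{with}\quad c/2\leq\kappa_j\leq3c\qquad(j\neq+).\label{ode3}
\end{gather}

\medskip\noindent\emph{The solution at time $t_0$.}
We use~\eqref{Lip} on $[0,t_0]$. The rigid-lid solution is regular on $[0,T_B]$. Moreover $|b_\pm|\leq|b^0_\pm|_{L^\infty}$, $\partial_xb_+\leq\max\partial_xb_+^0$, and $\partial_x\beta_-(t_0,\cdot)\to0$ uniformly on $x\geq0$. So there are a constant $E$ and a compact set $K\subset\Hy$, independent of $\tau$, such that for $t=t_0$ and $x\geq0$,
\begin{equation}\label{init}
q\in K,\qquad|f_\pm|\leq E,\qquad|P_jW|\leq E\quad(j\neq+),\qquad y\leq E.
\end{equation}
Since $\min\partial_xb_+(t_0)=-2/(3\tau)$, there is also a point $x_0=ct_0/\r+\O(1)$ with $y(t_0,x_0)\leq-1/(2\tau)$.

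\medskip\noindent\emph{Control of the other waves.}
Let $K'\subset\Hy$ be a compact neighborhood of $K$, and
\[\Omega=\{t_0\leq t\leq t_0+3\tau,\ x\geq2c(t-t_0)/\r\}.\]
We claim that, in $\Omega$,
\begin{equation}\label{boot}
q\in K',\qquad|f_\pm|\leq2E,\qquad|P_jW|\leq2E\quad(j\neq+).
\end{equation}
Assume this holds up to some time $t_1$. Then $|\lambda_j|\leq2c/\r$, so backward characteristics stay in $\Omega$. By~\eqref{ode1}, $D_+y\leq-y^2+C$. Hence $y\leq C$, and so $|y|\leq2C-y$. By~\eqref{ode3}, for $j\neq+$,
\[\tfrac c2|y|\leq\kappa_j(2C-y)\leq C'+\r D_jf_+.\]
As $f_+$ is bounded, $\int|y|\,\dd t\leq C(\tau+\r)$ along every $j$-characteristic with $j\neq+$. By~\eqref{ode1} and~\eqref{ode2}, each quantity in~\eqref{boot} then varies by at most $C(\tau+\r)$ along its characteristic. For small $\tau$ and $\r$, this and~\eqref{init} strictly improve~\eqref{boot}. The claim follows, since $V$ is continuous in time with values in $W^{1,\infty}$.

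\medskip\noindent\emph{Blow-up.}
If $t_0>6\tau$, the $+$-characteristic from $(t_0,x_0)$ stays in $\Omega$, because $\lambda_+>0$. Along it $D_+y\leq-y^2+C$. For small $\tau$, the initial value $y\leq-1/(2\tau)$ then forces $D_+y\leq-\frac34y^2$. So $y$ becomes infinite no later than $t_0+\frac83\tau$, which is a contradiction. Thus $\limsup T_\r\leq T_B+2\tau$ for all small $\tau$, and Theorem~\ref{T2} is proved. \qed

\appendix
\section{Proof of Proposition~\ref{Pen}}\label{SA}

It suffices to prove the $L^2$ estimate (the $L^p$ estimate if $d=1$) for~\eqref{lin1} and~\eqref{lin2}, with growth factor $C_1e^{Cmt}$. Indeed, $\Lambda^\sigma$ commutes with $L$ and $\Pi$. The first bound in~\eqref{com}, applied to $W=V$, then gives item~1, and the second gives item~2. Note that, by~\eqref{FS3},
\begin{equation}\label{dt}
|\partial_tq|_{L^\infty}+\r|\partial_tV|_{L^\infty}\leq Cm.
\end{equation}

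\medskip\noindent\emph{The case $d=1$.}
With $D_j=\partial_t+\lambda_j\partial_x$, equation~\eqref{lin1} is equivalent to
\[D_j(P_jW)=(D_jP_j)W+P_jF\qquad\text{for all }j.\]
Up to $\r$ times a smooth function, $P_\pm$ is constant and the other $P_j$ depend only on $q$. So Lemma~\ref{Lspec} and~\eqref{dt} give $|D_jP_j|+|\partial_x\lambda_j|\leq Cm$. For small $\r$, $|P_j|$ is bounded in terms of $K$ alone.

The flow of $D_j$ has Jacobian between $e^{-Cmt}$ and $e^{Cmt}$. Integrating along these flows gives a Volterra system for the $P_jW$. It has a unique solution in $C([0,T];L^2)$, and also in $C([0,T];L^2\cap L^p)$ when the data belong to $L^p$. Gronwall's lemma gives the estimate. System~\eqref{lin2} has matrix $uI+A(q)$, and is treated in the same way with the projectors of $A(q)$.

\medskip\noindent\emph{The case $d=2$.}
We follow the approach of~\cite{D16}, and use the following facts on paradifferential operators~\cite[Chap.~5 and~6]{Me}. They concern symbols which are Lipschitz in $x$, and smooth and homogeneous in $k\neq0$.
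\begin{itemize}
\item $T_b$ has the order of $b$, with a norm controlled by $L^\infty_x$ bounds on $b$ and its $k$-derivatives.
\item $T_bT_{b'}-T_{bb'}$ and $T_b^*-T_{b^*}$ are one order lower than $T_{bb'}$ and $T_b$, respectively.
\item $T_b-b(D)$ is smoothing if $b$ does not depend on $x$.
\item $f\partial_l-T_{ifk_l}$ is bounded on $L^2$ if $f$ is Lipschitz.
\item If $b=b^*\geq c_0>0$ has order $0$, then $\Real(T_bW,W)\geq\frac{c_0}2|W|_{L^2}^2-C|W|_{H^{-1}}^2$.
\end{itemize}
Write $\Real T=\frac12(T+T^*)$, and define the self-adjoint operator
\[\Sigma=I-\Pi+\Pi(\Real T_{S_0})\Pi+\r\Real T_{S_1}+\kappa\Lambda^{-2}.\]
By~\eqref{S}, $\Sigma-\kappa\Lambda^{-2}-T_S$ has order $-1$. So, for a large constant $\kappa$, $(\Sigma W,W)$ is equivalent to $|W|^2_{L^2}$, uniformly in $\r$. By~\eqref{dt}, $\partial_t\Sigma$ is uniformly bounded on $L^2$.

Since $\Pi L=0$, we have the exact identity
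\[\Sigma\big(\tfrac1\r L+B_\r[V]\big)=\tfrac1\r(I+\kappa\Lambda^{-2})L+(\Real T_{S_1})L+\Sigma B_\r[V].\]
The first term on the right is skew-adjoint. The sum of the other two equals $T_{i(S_1\sL+S\sB_\r)}$, up to an operator uniformly bounded on $L^2$. The matrix $S_1\sL+S\sB_\r=S\sA-\r^{-1}\sL$ is symmetric and uniformly bounded, together with its derivatives. Therefore solutions of~\eqref{lin1} satisfy
\[\frac\dd{\dd t}(\Sigma W,W)\leq C|W|_{L^2}^2+C|F|_{L^2}|W|_{L^2},\]
and Gronwall's lemma concludes, since $m\geq1$. The computation extends to $W\in C([0,T];L^2)$ by Friedrichs' mollifiers.

For~\eqref{lin2}, we drop the term $\r\Real T_{S_1}$ from $\Sigma$. As $W=\Pi W$, the relevant symbol is $i\,\Pi S|_{\r=0}\sB_0\Pi$. The matrix $\Pi S|_{\r=0}\sB_0\Pi$ is the value at $\r=0$ of $\Pi(S_1\sL+S\sB_\r)\Pi$, hence is symmetric. The same estimate follows. \qed

\begin{thebibliography}{99}
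\bibitem{Ch1} B.~Cheng, Low-Mach-number Euler equations with solid-wall boundary condition and general initial data, arXiv:1006.1148.
\bibitem{Ch2} B.~Cheng, Improved accuracy of incompressible approximation of compressible Euler equations, arXiv:1402.0267.
\bibitem{D14} V.~Duch\^ene, On the rigid-lid approximation for two shallow layers of immiscible fluids with small density contrast, \emph{J. Nonlinear Sci.} 24 (2014), 579--632; arXiv:1309.3115.
\bibitem{D16} V.~Duch\^ene, The multilayer shallow water system in the limit of small density contrast, \emph{Asymptot. Anal.} 98 (2016), 189--235; arXiv:1507.02215.
\bibitem{GV} J.~Ginibre and G.~Velo, Generalized Strichartz inequalities for the wave equation, \emph{J. Funct. Anal.} 133 (1995), 50--68.
\bibitem{GLS} P.~Guyenne, D.~Lannes and J.-C.~Saut, Well-posedness of the Cauchy problem for models of large amplitude internal waves, \emph{Nonlinearity} 23 (2010), 237--275.
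\bibitem{Ho} L.~H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.
\bibitem{Jo} F.~John, Formation of singularities in one-dimensional nonlinear wave propagation, \emph{Comm. Pure Appl. Math.} 27 (1974), 377--405.
\bibitem{La} D.~Lannes, \emph{The Water Waves Problem}, Math. Surveys Monogr. 188, Amer. Math. Soc., 2013.
\bibitem{Me} G.~M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.
\bibitem{Mo} R.~Monjarret, Local well-posedness of the two-layer shallow water model with free surface, arXiv:1402.3194.
\bibitem{Uk} S.~Ukai, The incompressible limit and the initial layer of the compressible Euler equation, \emph{J. Math. Kyoto Univ.} 26 (1986), 323--331.
\end{thebibliography}

\end{document}
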